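\documentclass[a4paper]{amsart}
\usepackage[margin=1.2in]{geometry}
\usepackage{amssymb,amsmath,enumitem,hyperref}

\theoremstyle{plain}
\newtheorem{theorem}[subsection]{Theorem}
\newtheorem{lemma}[subsection]{Lemma}
\newtheorem{proposition}[subsection]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[subsection]{Definition}
\newtheorem{example}[subsection]{Example}
\newtheorem{remark}[subsection]{Remark}

\newcommand{\GW}{\mathrm{GW}}
\newcommand{\W}{\mathrm{W}}
\newcommand{\WW}{\mathbf{W}}
\newcommand{\KK}{\mathsf{K}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\Zh}{\Z[\frac12]}
\newcommand{\LL}{\mathcal{L}}
\newcommand{\OO}{\mathcal{O}}
\newcommand{\BB}{\mathcal{B}}
\newcommand{\fa}{\mathfrak{a}}
\newcommand{\Pic}{\mathrm{Pic}}
\newcommand{\Tor}{\mathrm{Tor}}

\title[Hermitian $K$-theory of flag varieties]{Hermitian $K$-theory of flag varieties: All types and all twists}
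\author{Claude}
\date{Autonomous unpublished manuscript}
\thanks{MSC classes: 19G38, 11E81, 14M15, and 57T15.}

\begin{document}
\begin{abstract}
We compute the Hermitian $K$-theory of every split flag variety $G/P$, twisted by any line bundle, over any quasi-compact quasi-separated base on which two is invertible. It is a sum of copies of the $K$-theory and the shifted Hermitian $K$-theory of the base, and the Hermitian summands are counted by the twisted Betti numbers of the real flag manifold. Over a regular base we also treat flag bundles with a Borel reduction. This extends the decompositions found by Huang and Xie for Grassmannians and Lagrangian Grassmannians. The proof also shows that split real flag manifolds have no odd torsion in their cohomology.
\end{abstract}
\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

The $K$-theory of a split flag variety consists of one copy of the $K$-theory of the base for each Schubert cell. Witt theory behaves differently, because the connecting homomorphisms of the Bruhat filtration need not vanish. Balmer and Calm\`es \cite{BC} controlled these maps for Grassmannians and found a basis indexed by even Young diagrams. Huang and Xie \cite{HX23} lifted this computation to Hermitian $K$-theory over a regular base, where further copies of $K$-theory appear, indexed by their buffalo-check Young diagrams. They later treated Lagrangian Grassmannians \cite{HX25}. Each of these arguments uses the geometry of the family at hand.

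We show that such a decomposition exists for every flag variety, and that the base need not be regular. Let $G$ be a split reductive group over $\Z$, with a split maximal torus, a Borel subgroup and a parabolic subgroup $T\subset B\subset P$. Let $\LL$ be a line bundle on $X:=G/P$. For a ring $A$, let $A(\LL)$ be the orientation local system of the real line bundle $\LL(\R)$. Set
\[
\beta_i:=\dim H^i(X(\R);\Q(\LL)),\qquad \beta=\beta(X,\LL):=\sum_i\beta_i,\qquad c:=\tfrac12\big(\mathrm{rank}\,K_0(X)-\beta\big),
\]
and let $i_1,\dots,i_\beta$ be a list in which each integer $i$ occurs $\beta_i$ times.

\begin{theorem}\label{thm:main}
There are classes $\kappa_1,\dots,\kappa_c\in K_0(X)$ and $\xi_j\in\GW_0^{[i_j]}(X_{\Zh},\LL)$ with the following property. For every $\Zh$-scheme $S$, every line bundle $L$ on $S$ and every $n\in\Z$, the map
\[
\Phi_S:\ \bigoplus_{l=1}^{c}K(S)\oplus\bigoplus_{j=1}^{\beta}\GW^{[n-i_j]}(S,L)\longrightarrow\GW^{[n]}(X_S,\LL\otimes L)
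\]
is an equivalence of spectra. Its components are multiplication by $\kappa_l$ followed by the hyperbolic map, and multiplication by $\xi_j$.
\end{theorem}

Huang and Xie allow Grassmann bundles of vector bundles with a complete flag. The corresponding statement also holds in all types. For a $B$-torsor $E$ over $S$, write $X_E:=E\times^BX$, and let $E(\psi)$ be the line bundle on $S$ attached to a character $\psi$ of $T$.

\begin{theorem}\label{thm:bundle}
Suppose that $\LL$ is $G$-equivariant. There are characters $\psi_1,\dots,\psi_\beta$ of $T$, taking even values on all coroots, such that
\[
\GW^{[n]}(X_E,\LL\otimes L)\simeq K(S)^{\oplus c}\oplus\bigoplus_{j=1}^{\beta}\GW^{[n-i_j]}(S,L\otimes E(\psi_j))
\]
for every $B$-torsor $E$ and every line bundle $L$ over a regular $\Zh$-scheme $S$.
\end{theorem}

For a general linear group, each $\psi_j$ is trivial or the determinant modulo squares. For Grassmannians one recovers the numbers of summands in \cite{HX23}, and Example \ref{ex:A} gives closed formulas for all partial flag varieties of type $A$.

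Both theorems follow from a numerical statement. Let $C_2$ act on $K_0(X)$ by $a\mapsto[\LL]a^\vee$, and let $h(X,\LL)$ be the $\F_2$-dimension of the Tate cohomology $\widehat H^0\oplus\widehat H^1$ of this action.

\begin{theorem}\label{thm:numerical}
For every $X=G/P$ and every $\LL$,
\begin{enumerate}[leftmargin=25pt,label={\rm (\Alph*)}]
\item $H^*(X(\R);\Z(\LL))$ has no odd torsion;
\item $h(X,\LL)=\beta(X,\LL)$.
\end{enumerate}
\end{theorem}

To prove it, we bound the mod $p$ cohomology and the Tate cohomology by Koszul homology, and show that in all but one case the ideals that occur are governed by a single ideal over $\Z$. For $E_7$ and $E_8$ this comes down to a calculation in a Levi subgroup of type $D_6$.

Several special cases were known. Besides \cite{BC,HX23,HX25}, there are Walter's theorem on projective bundles \cite{Wal} and the Witt groups of spinor varieties \cite{HMX}. Calm\`es and Fasel \cite{CF} proved that many twisted Witt groups of flag varieties vanish. Over algebraically closed fields, Zibrowius \cite{Zib}, following a lemma of Bousfield, identified Witt groups with Tate cohomology and studied the latter through representation rings. By this method Hemmert \cite{Hem} computed the untwisted groups in the classical types. Hemmert and Zibrowius \cite{HZ} settled $G_2$, $F_4$ and part of type $E$, leaving many cases in $E_7$ and $E_8$ open even over $\CC$. Our treatment of the prime two builds on their approach, including the use in \cite{HZ} of orbit sums and of conjugacy classes of involutions. Part (A) was proved in type $A$ by Hudson, Matszangosz and Wendt \cite{HMW}, who show that all torsion there has order two. Lambert and Rabelo \cite{LR26} have made computations in ranks at most seven, and Liu and Liu \cite{LL} express the cellular $\mathbb A^1$-homology of $G/P$ through the real boundary matrices.

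Unlike the generators in \cite{HX23}, our classes $\xi_j$ are obtained by lifting, and we do not describe them as pushforwards from resolutions of Schubert varieties. We also keep the assumption that two is invertible, although the proof uses $L$-theory over $\Z$ and $\F_2$.

\vspace{0.5em}
\noindent\textbf{Convention}. Schemes are quasi-compact and quasi-separated. Regular schemes are in addition separated, Noetherian and finite-dimensional. We write $K$, $\GW$ and $\WW$ for the Karoubi-localizing versions of $K$-theory, symmetric Grothendieck-Witt theory and symmetric $L$-theory \cite{CDH4}, and $\W^i:=\pi_{-i}\WW$. On regular $\Zh$-schemes, $\GW$ is the theory of \cite{Sch} used in \cite{HX23}, and $\W^i$ is Balmer's Witt group.

\section{Hermitian \texorpdfstring{$K$}{K}-theory and the real locus}\label{sec:criterion}

This section reduces the main theorem to the numerical one.

\begin{proposition}\label{prop:criterion}
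If Theorem \ref{thm:numerical} holds for $(X,\LL)$, then so does Theorem \ref{thm:main}.
\end{proposition}

\subsection{Recollections}
We use the following results.
\begin{enumerate}[leftmargin=30pt,label={\rm (R\arabic*)}]
\item There is a natural cofibre sequence $K_{hC_2}\to\GW\to\WW$, mapping to the norm sequence $K_{hC_2}\to K^{hC_2}\to K^{tC_2}$ \cite{Sch,CDH4}. On regular $\Zh$-schemes, $\GW_0^{[i]}\to\W^i$ is onto.
\item On smooth projective $\Zh$-schemes, $\GW\to K^{hC_2}$ is a $2$-adic equivalence for all shifts and twists \cite{BKSO}. Hence so is $\WW\to K^{tC_2}$.
\item Symmetric $L$-theory of smooth $\Z$-schemes is represented by an $\eta$-periodic commutative ring spectrum $\mathrm{KW}\in\mathcal{SH}(\Z)$, twists being given by Thom spectra. Its pullback to any $S$ represents the $\mathbb A^1$-localization of $\WW$ \cite{CHN,HL}. On $\Zh$-schemes, $\WW$ is already $\mathbb A^1$-invariant \cite{KSW}.
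\item The forgetful map identifies $\W^0\oplus\W^2$ and $\W^1\oplus\W^3$ of $(X_\CC,\LL)$ with $\widehat H^0$ and $\widehat H^1$ of $K_0(X)$ \cite[\S2.1]{Zib}. This holds for all smooth cellular varieties; the twisted case follows from the untwisted case for $\mathbb P(\OO\oplus\LL)$.
\item Real realization identifies $\mathcal{SH}(\R)[\frac12,\eta^{-1}]$ with $\mathcal{SH}[\frac12]$ \cite{Bac}.
\end{enumerate}

\begin{lemma}[K\"unneth formula]\label{lem:kunneth}
Let $S$ be a $\Zh$-scheme. Any basis of $K_0(X)$ is a basis of $K(X_S)$ over $K(S)$, and the product
\[
\WW(X,\LL)\otimes_{\WW(\Z)}\WW(S,L)\to\WW(X_S,\LL\otimes L)
\]
is an equivalence.
\end{lemma}
\begin{proof}
Since $X$ is cellular over $\Z$, we have $K_0(X\times X)=K_0(X)\otimes K_0(X)$. Given a basis $(a_j)$, write the class of the diagonal as $\sum a_j\boxtimes a_j'$. If $f:X_S\to S$ is the projection, then $\sum a_jf^*f_*(a_j'\,\cdot)$ is the identity. Evaluating on the $a_i$ over $\Z$ gives $f_*(a_j'a_i)=\delta_{ij}$, which proves the first claim. By the Bruhat decomposition and homotopy purity, the Thom spectrum of $\LL$ is built in $\mathcal{SH}(\Z)$ from finitely many spheres $S^{2j,j}$. By (R3) it suffices to check the second claim on these spheres, where it follows from $\eta$-periodicity.
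\end{proof}

\begin{lemma}\label{lem:real}
The group $\W^i(X_\R,\LL)$ is finitely generated of rank $\sum_{j\equiv i\,(4)}\beta_j$, and $h(X,\LL)\geq\beta$. If Theorem \ref{thm:numerical} holds for $(X,\LL)$, then this group is free, and $\W^i(X_\CC,\LL)=\W^i(X_\R,\LL)/2$.
\end{lemma}
\begin{proof}
Finite generation follows from the cell decomposition. By (R5) there is an Atiyah-Hirzebruch spectral sequence converging to $\W^*(X_\R,\LL)[\frac12]$, whose nonzero rows are copies of $H^*(X(\R);\Zh(\LL))$ in degrees divisible by four. It degenerates rationally, which gives the rank. Under (A) it therefore degenerates, and $\W^*(X_\R,\LL)$ has no odd torsion.

Inspecting homotopy groups shows that $\WW(\CC)\simeq\WW(\R)/2$ as $\WW(\R)$-modules. Hence $\WW(X_\CC,\LL)\simeq\WW(X_\R,\LL)/2$ by Lemma \ref{lem:kunneth}. By (R4) we get $h(X,\LL)=\beta+2\nu$, where $\nu$ is the number of cyclic summands in the $2$-primary torsion of $\bigoplus_{i\in\Z/4}\W^i(X_\R,\LL)$. Under (B) we have $\nu=0$.
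\end{proof}

\begin{proof}[Proof of Proposition \ref{prop:criterion}]
Choose a basis of $\bigoplus_{i\in\Z/4}\W^i(X_\R,\LL)$ with degrees $i_1,\dots,i_\beta$. By Lemmas \ref{lem:kunneth} and \ref{lem:section}, the map $\W^*(X_{\Zh},\LL)\to\W^*(X_\R,\LL)$ is onto. So the basis lifts to classes $\xi_j\in\GW_0^{[i_j]}(X_{\Zh},\LL)$. By Lemma \ref{lem:real} and (R4), their underlying classes $\bar\xi_j\in K_0(X)$ give a basis of Tate cohomology.

Every $C_2$-lattice is a sum of trivial, sign and regular representations. Here there are $\beta$ summands of the first two kinds, and hence $c$ regular ones, with generators $\kappa_1,\dots,\kappa_c$. As $GL_a(\Z)\to GL_a(\F_2)$ is onto, our basis of Tate cohomology lifts to bases of the trivial part and of the sign part. These lifts differ from the $\bar\xi_j$ by underlying classes of hyperbolic elements. Adding those elements to the $\xi_j$, we may assume that the $\bar\xi_j$, $\kappa_l$ and $[\LL]\kappa_l^\vee$ form a basis of $K_0(X)$.

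The map $\Phi_S$ is induced by a form functor whose source is a product of $c$ hyperbolic categories and $\beta$ copies of $\mathrm{Perf}(S)$ with shifted dualities. By Lemma \ref{lem:kunneth} this functor is an equivalence on $K$, hence on $K_{hC_2}$ and $K^{tC_2}$. Let $\mathbf C$ be the cofibre of the induced map on $\WW$ for $S=\mathrm{Spec}\,\Zh$. By (R2) we have $\mathbf C/2=0$. The map $\WW(\Zh)\to\WW(\R)$ is an equivalence after inverting two, so Lemma \ref{lem:kunneth} and the choice of the $\xi_j$ give $\mathbf C[\frac12]=0$. Thus $\mathbf C=0$. By Lemma \ref{lem:kunneth} again, the functor is an equivalence on $\WW$ for every $(S,L)$. Now apply (R1).
\end{proof}

\section{On the Koszul complex of a Levi subgroup}

Until the end of Section \ref{sec:exceptional} we assume, as we may, that $G$ is semisimple and simply connected. Let $M$ be the standard Levi subgroup of $P$. Its derived group $H$ is simply connected, and $\Pic(X)$ is the character group of $M$. Let $\pi$ be the rank of $\Pic(X)$.

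\subsection{The rings $B_G$}
Let $r(G)$ be the number of orbits of duality on the fundamental representations. Let $\KK_H\subset\KK_G$ be the maximal compact subgroups of $H(\R)\subset G(\R)$ fixed by the Chevalley involution. The group $\KK_G$ is connected of rank $r(G)$. Up to isogenies of $2$-power degree, it is given for simple $G$ by
\[
\begin{array}{c}
\begin{array}{c|c|c|c}
A_{n-1}&B_n&C_n&D_n\\\hline SO(n)&SO(n)\times SO(n+1)&U(n)&SO(n)\times SO(n)
\end{array}\\[14pt]
\begin{array}{c|c|c|c|c}
G_2&F_4&E_6&E_7&E_8\\\hline SO(4)&Sp(3)\times Sp(1)&Sp(4)&SU(8)&SO(16)
\end{array}
\end{array}
\]
Let $R(G)$ be the representation ring. For a prime field $F$, put
\[
B_G:=\begin{cases}H^*(B\KK_G;F)&\text{if }F\neq\F_2,\\ \widehat H^0(C_2,R(G))&\text{if }F=\F_2.\end{cases}
\]
This is an augmented polynomial $F$-algebra on $r(G)$ generators. For $F\neq\F_2$, read this off the table. For $F=\F_2$, note that $R(G)$ is a polynomial ring on the fundamental representations minus their dimensions, and that duality permutes these generators. Hence $B_G=\F_2[f_1,\dots,f_{r(G)}]$, where the $f_i$ are the self-dual generators and the products $vv^\vee$ of dual pairs. In both cases $B_H$ is finite over $B_G$. For $\F_2$ this holds because $R(H)$ is finite over the Noetherian ring $R(G)^{C_2}$.

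\begin{definition}
Let $\fa_F(G,H)\subset B_H$ be the ideal generated by the augmentation ideal of $B_G$, and let $N_F(G,H):=\dim_F\Tor_*^{B_G}(B_H,F)$. The pair $(G,H)$ is \emph{good} if $N_F(G,H)\leq N_\Q(G,H)$ for all $F$.
\end{definition}

\begin{lemma}\label{lem:bounds}
In the following sums, $\LL$ runs over representatives of $\Pic(X)/2$.
\begin{enumerate}[leftmargin=25pt,label={\rm (\arabic*)}]
\item If $F\neq\F_2$, then $\sum\dim H^*(X(\R);F(\LL))\leq N_F(G,H)$, with equality for $F=\Q$.
\item $\sum h(X,\LL)\leq N_{\F_2}(G,H)$.
\item If $r(G)=r(H)$, then $B_H$ is projective over $B_G$ of rank $2^\pi\chi(X(\R))$, for every $F$.
\end{enumerate}
In particular, if $(G,H)$ is good, then Theorem \ref{thm:numerical} holds for $X$ and all $\LL$.
\end{lemma}
\begin{proof}
(1) We have $X(\R)=\KK_G/(\KK_G\cap M)$. The fundamental weights that extend to $M$ define a map $\KK_G\cap M\to\{\pm1\}^\pi$ with kernel $\KK_H$. Evaluation on the elements $\alpha^\vee(-1)$ shows that it is onto. Hence $H^*(\KK_G/\KK_H;F)=\bigoplus H^*(X(\R);F(\LL))$. Now use the Eilenberg-Moore spectral sequence, which degenerates over $\Q$ by Cartan's theorem.

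(2) The ring $R(M)$ is free over $R(G)$, and $K_0(X)=R(M)\otimes_{R(G)}\Z$ \cite{Ste,Pan}. Let $\LL$ correspond to the character $\mu$, and give $R(M)$ the involution $a\mapsto e^\mu a^\vee$. The kernel of $\Z[v,v^\vee]/(vv^\vee)\to\Z$ is the direct sum of two ideals interchanged by duality. By flatness, the kernel of $R(M)/(f_1,\dots,f_{r(G)})\to K_0(X)$ therefore has a finite filtration with induced quotients, one for each dual pair. So these two modules have the same Tate cohomology. The first is resolved by the Koszul complex of the $f_i$ on $R(M)$. The involution permutes the irreducible characters, so $\widehat H^1(R(M))=0$. The hypercohomology spectral sequence now bounds $h(X,\LL)$ by the dimension of $\Tor_*^{B_G}(\widehat H^0(R(M)),\F_2)$.

Let $w_H$ be the longest element of the Weyl group of $H$. A basis of $\widehat H^0(R(M))$ is indexed by the $M$-dominant weights $\lambda$ with $\lambda+w_H\lambda=\mu$. The extensions $\lambda$ of a given self-dual dominant weight of $H$ form a torsor under $\Pic(X)$, and $\lambda+w_H\lambda$ runs once through a coset of $2\Pic(X)$. Thus restriction identifies the sum over $\LL$ of the $B_G$-modules $\widehat H^0(R(M))$ with $B_H$.

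(3) A finite map between polynomial rings of equal dimension is flat. So the rank is $N_F(G,H)$, and both spectral sequences collapse. For $F\neq\F_2$, the cohomology of $\KK_G/\KK_H$ is even and the rank is $\chi(\KK_G/\KK_H)=2^\pi\chi(X(\R))$. For $F=\F_2$ we get $\widehat H^1(K_0(X))=0$, so $h(X,\LL)$ is the trace of the involution. It acts by $(-1)^j$ on the $j$-th quotient of the codimension filtration, so the trace is $\chi(X(\R))$ for each $\LL$.

The last assertion follows from universal coefficients and the inequality $h\geq\beta$ of Lemma \ref{lem:real}.
\end{proof}

\begin{lemma}\label{lem:reduction}
There is a derived group $H'$ of a Levi subgroup of $H$, with $-1$ in its Weyl group and $r(H')=r(H)$. The pair $(G,H)$ is good if and only if $(G,H')$ is.
\end{lemma}
\begin{proof}
Replace factors $A_l$, $D_{2l+1}$ and $E_6$ by $\lceil l/2\rceil A_1$, $D_{2l}$ and $D_4$. By Lemma \ref{lem:bounds}(3) for $(H,H')$, we have $N_F(G,H')=d\,N_F(G,H)$ with $d>0$ independent of $F$.
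\end{proof}

\begin{lemma}\label{lem:koszul}
If $\fa=\fa_F(G,H)$ is primary to a maximal ideal and is generated by at most $r(H)+2$ elements, then $N_F(G,H)=2^{r(G)-r(H)}\dim_FB_H/\fa$.
\end{lemma}
\begin{proof}
Localize at the maximal ideal. A change of basis turns the $r(G)$ given generators into $r(H)+e$ minimal generators followed by zeros, with $0\leq e\leq2$. Each zero doubles the Koszul homology. The Koszul homology of the minimal generators vanishes above degree $e$. In degree $e$ it is $\mathrm{Ext}^{r(H)}(B_H/\fa,B_H)$, which has the same dimension $d$ as $B_H/\fa$. Its Euler characteristic is zero if $e>0$. So its dimensions are $(d)$, $(d,d)$ or $(d,2d,d)$.
\end{proof}

\begin{definition}
A homogeneous ideal in a positively graded polynomial ring over $\Z$ in $k$ variables is \emph{uniform} if it has at most $k+1$ generators, and the quotient has the same finite dimension after base change to any field.
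\end{definition}

We call the ideal a \emph{complete intersection} if it has $k$ homogeneous generators whose only common zero over any field is the origin. Complete intersections are uniform, since the degrees determine the dimension. By Lemma \ref{lem:koszul}, a pair is good if all its ideals $\fa_F$ come from one uniform ideal.

\section{Classical groups}

\begin{proposition}\label{prop:classical}
If $G$ is simple of type $A$, $B$, $C$ or $D$, then every pair $(G,H)$ is good.
\end{proposition}

\subsection{Integral coordinates}\label{subsec:coordinates}
Let $G_m$ be simply connected of type $B_m$, $C_m$ or $D_m$, with $m$ even in the last case. Define
\[
\BB_m:=\begin{cases}
\Z[b_1,\dots,b_{m-1},\delta],\quad b_m:=\delta^2&\text{in type }B,\\
\Z[b_1,\dots,b_m]&\text{in type }C,\\
\Z[b_1,\dots,b_{m-2},\delta_+,\delta_-],\quad b_{m-1}:=\delta_+\delta_-,\quad b_m:=\delta_+^2+\delta_-^2&\text{in type }D,
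\end{cases}
\]
and $b(s):=1+\sum b_is^i$. For $m=0$ we put $\delta=1$ and $\{\delta_+,\delta_-\}=\{1,0\}$. We identify $\BB_m\otimes F$ with $B_{G_m}$ as follows; compare \cite{Hem} and \cite{He} for related presentations.

For $F=\F_2$ we have $B_{G_m}=R(G_m)/2$. Take $b_i$ to be the $i$-th elementary symmetric function of $v_j:=e^{\epsilon_j}+e^{-\epsilon_j}$, and $\delta$, $\delta_\pm$ to be the spin and half-spin characters. The required relations follow from $\delta^2=\prod(v_j+2)$ and $(\delta_+\pm\delta_-)^2=\prod(v_j\pm2)$.

For $F\neq\F_2$, take $b_i=(-1)^{\lfloor i/2\rfloor}c_i$ in type $C$, where the $c_i$ are the Chern classes. In types $B$ and $D$, let $p_j$ and $q_j$ be the Pontryagin classes of the first and second orthogonal factors. In type $B$, take $b_{2j}=p_j$ and $b_{2j-1}=q_j-p_j$, and let $\delta$ be the Euler class of the factor of even rank. In type $D$, require that
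\[
p_j=b_{2j}+2b_{2j-1},\qquad q_j=b_{2j}-2b_{2j-1},
\]
and that $\delta_+\pm\delta_-$ be the two Euler classes. We grade $\BB_m$ by cohomological degree.

Let $H=SL_2^a\times G_m\subset G_n$ be in standard position, so that $2a+m\leq n$. Let $t_i$ be the standard character of the $i$-th factor if $F=\F_2$, and the Euler class of its subgroup $SO(2)$ otherwise. Then $B_H=\BB_m[t_1,\dots,t_a]\otimes F$. Set $t:=t_1\cdots t_a$ and $\Pi(u)=\sum\Pi_ju^j:=\prod(1+t_i^2u)$.

\begin{lemma}\label{lem:restriction}
For every $F$, and a suitable labelling of $\delta_\pm$, restriction sends $b(s)$ to $\Pi(s^2)b(s)$. It sends $\delta,\delta_\pm$ to $t\delta,t\delta_\pm$ if $n=2a+m$, and to zero otherwise.
\end{lemma}
\begin{proof}
For $\F_2$, the $i$-th factor $SL_2$ specializes two of the $v_j$ to $t_i$, and each unused coordinate gives $v_j=2$. The half-spin characters of the two coordinates restrict to $t_i$ and $2$. Each unused coordinate contributes a factor $2$ to the spin character. In type $D$ their number is even, so if there are any, the half-spin characters are also even. For $F\neq\F_2$, each $SO(2)$ contributes its standard plane to both orthogonal factors, or the complexification of this plane in type $C$. Apply the Whitney formula.
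\end{proof}

\begin{proof}[Proof of Proposition \ref{prop:classical}]
By Lemma \ref{lem:reduction}, after conjugation and a diagram automorphism we may assume that $H=SL_2^a\times G_m\neq G$. Let $n$ be the rank of $G$, except that for $G=SL_n$ we take $m=0$ and $\delta=1$. We claim that, for all $F$, the ideal $\fa_F$ is generated by
\begin{equation}\label{eq:classical}
\text{the coefficients of }\Pi(s^2)b(s)-1,\quad\text{together with }t\delta\text{ or }t\delta_\pm\text{ if }n=2a+m,
\end{equation}
the latter being absent in type $C$. For $F\neq\F_2$ this is the Whitney formula. For $\F_2$ it is Lemma \ref{lem:restriction}, except in two cases. In type $D_n$ with $n$ odd, $B_G$ is generated by $b_1,\dots,b_{n-1}$ and $2a+m<n$, so the claim holds. For $SL_n$, the exterior powers restrict modulo two to
\[
\sum\lambda^is^i=\sum e_j(t_1,\dots,t_a)\,s^j(1+s)^{n-2j}.
\]
The products of dual pairs therefore generate $(\Pi_j:0<j<n/2)$. For $n$ even, the self-dual generator restricts to $e_{n/2}(t_1,\dots,t_a)$, since $\binom{2l}{l}$ is even for $l>0$. This proves the claim.

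It remains to show that \eqref{eq:classical} is uniform. Write $b^+(u):=1+\sum b_{2j}u^j$. The first group of relations can be replaced by the $a+m$ relations $b_{2j-1}=0$ and $\Pi b^+=1$, which form a complete intersection. Suppose that $n=2a+m$. If $m=0$, or if $m$ is even in type $B$, the extra generator replaces the top coefficient of $\Pi b^+$, which is its square. We again have a complete intersection.

In the remaining cases there are $a+m+1$ generators, because in type $D$ the top coefficient is redundant. Let $C:=\Z[\Pi_j,b_{2j}]/(\Pi b^+=1)$. This ring and its quotients by the top coefficient of $\Pi$ or of $b^+$ are cohomology rings of complex Grassmannians, hence free over $\Z$. The ring $\Z[t_1,\dots,t_a]$ is free over $\Z[\Pi_1,\dots,\Pi_{a-1},t]$, so we may work over this subring. The quotient by \eqref{eq:classical} is then
\[
C\oplus Ct\oplus(C/\Pi_a)\delta\qquad\text{or}\qquad C\oplus(C/b_m)t\oplus(C/\Pi_a)\{\delta_+,\delta_-,\delta_+^2\}
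\]
in type $B$ with $m$ odd and in type $D$, respectively. Both are free of finite rank.
\end{proof}

\section{Exceptional groups}\label{sec:exceptional}

\begin{proposition}\label{prop:exceptional}
If $G$ is simple of exceptional type, then every pair $(G,H)$ not of type $(E_8,E_7)$ is good.
\end{proposition}

By Lemma \ref{lem:reduction}, we may assume that $H\neq G$ and that the Weyl group of $H$ contains $-1$. Inspection of the Dynkin diagrams gives the following possibilities up to conjugacy. In $E_7$ and $E_8$, the group $H$ lies in $D_6$, apart from $E_7\subset E_8$. In $E_6$ it lies in $D_4$. In $F_4$ it lies in $B_3$ or equals $C_3$. In $G_2$ it has rank at most one.

\subsection{Sums over lattice shells}
Let $\Lambda$ be the weight lattice of $G$, normalized so that short roots have norm $(\alpha,\alpha)=2$. The norms of the fundamental weights are
\begin{equation}\label{eq:norms}
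G_2:\ 2,6;\qquad F_4:\ 2,4,6,12;\qquad E_7:\ \tfrac32,2,\tfrac72,4,6,\tfrac{15}2,12;\qquad E_8:\ 2,4,6,8,12,14,20,30.
\end{equation}
In each case they are distinct. Let $V$ be the real span of the roots of $H$, and let $\theta_n\in R(H)/2$ be the sum of the $e^\lambda$ over all $\lambda\in\Lambda\cap V$ of norm $n$.

\begin{lemma}\label{lem:shell}
In these four types, $\fa_{\F_2}(G,H)$ is generated by the $\theta_n$ with $n$ as in \eqref{eq:norms}.
\end{lemma}
\begin{proof}
Let $\Theta_n\in R(G)$ be the corresponding sum over all of $\Lambda$. We show by induction on the norm that every orbit sum is a polynomial in the listed $\Theta_n$. The orbit sum of a nonzero, non-fundamental dominant weight is a product of fundamental orbit sums of smaller norm, up to orbit sums of smaller norm. The orbit sum of the fundamental weight of norm $n$ is $\Theta_n$ minus non-fundamental orbit sums of norm $n$. So the listed $\Theta_n$ generate $B_G=R(G)/2$. They lie in the augmentation ideal, having an even number of terms.

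Restriction to $H$ is orthogonal projection of weights to $V$. The element $-w_H$ is the identity on $V$ and $-1$ on $V^\perp$. Thus weights outside $V$ come in pairs with the same norm and projection, and $\Theta_n$ restricts to $\theta_n$ modulo two.
\end{proof}

\subsection{The subgroup of type $D_6$}
In the ring $\BB_6$ of type $D$, write $x:=b_1$, $y:=b_3$ and $z:=b_5$. Define
\begin{align*}
\fa_7&:=(b_2,\ b_4+x^2,\ b_6+xy,\ y^2-x^4,\ \delta_+,\ x\delta_-,\ y\delta_-),\\
\fa_8&:=(b_2,\ b_4+x^2,\ b_6+xy,\ y^2-x^4,\ xz,\ yz-x^3y,\ z^2-x^6).
\end{align*}

\begin{lemma}\label{lem:D6}
For a suitable labelling of $\delta_\pm$, the ideal $\fa_F(E_7,D_6)$ is generated by $\fa_7$. The ideal $\fa_F(E_8,D_6)$ is generated by $\fa_8$ if $F\neq\F_2$, and by $\fa_8$ and one more element if $F=\F_2$.
\end{lemma}
\begin{proof}
(i) Let $F\neq\F_2$. Up to isogeny and automorphisms, the inclusions of compact groups are the standard ones $SU(4)\times SU(4)\subset SU(8)\subset SO(16)$, since there are no other representations of these dimensions with finite kernel. Let $c_i,d_i$ be the Chern classes of the two factors. Under $SU(4)=\mathrm{Spin}(6)$ we have $p_1=-2c_2$, $p_2=c_2^2-4c_4$ and $\delta_++\delta_-=c_3$. The same formulas relate $q_1$, $q_2$ and $\delta_+-\delta_-$ to the $d_i$. Put $u=s^2$, $C=1+c_2u+c_4u^2$ and $D=1+d_2u+d_4u^2$. The relations are
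\begin{align*}
E_7:&\quad(C+c_3s^3)(D+d_3s^3)=1,\\
E_8:&\quad(C^2-c_3^2u^3)(D^2-d_3^2u^3)=1,\qquad c_4d_4=0.
\end{align*}
In both cases the coefficients of $u$ and $u^2$ give $c_2+d_2=0$ and $c_4+d_4=c_2^2$, that is, $b_2=0$ and $b_4=-x^2$. Then $c_2=-x$, $2c_4=x^2-y$ and $2d_4=x^2+y$. The relation $c_4d_4=0$, also common to both cases, becomes $y^2=x^4$. Modulo these relations,
\[
C+D=2+x^2u^2,\qquad D-C=2xu+yu^2,\qquad CD=1-xyu^3.
\]
For $E_7$, the coefficient of $s^3$ is $2\delta_+$. Modulo $\delta_+$, those of $s^5,s^6,s^7$ are $2x\delta_-$, $-(b_6+xy)$ and $y\delta_-$. This gives $\fa_7$. For $E_8$, use $c_3^2=b_6+2z$ and $d_3^2=b_6-2z$. The coefficients of $u^3,\dots,u^7$ are
\[
-2(b_6+xy),\quad-8xz,\quad-4(x^2b_6+yz),\quad(xy-b_6)^2-4x^3z-4z^2,\quad-x^2(x^2b_6+2yz).
\]
The first four complete the generators of $\fa_8$. The fifth lies in $\fa_8$, since $x^4y\equiv xyz\equiv0$.

(ii) Let $F=\F_2$. For $E_8$, the lattice $\Lambda\cap V$ consists of the vectors of even norm in $\Z^6$. Modulo two, $e^{k\epsilon_j}+e^{-k\epsilon_j}$ equals $v_j$, $v_j^2$, $v_j^3+v_j$ and $v_j^4$ for $k=1,2,3,4$. Let $m_\lambda$ be the monomial symmetric functions in $v_1,\dots,v_6$. Writing $n$ as a sum of six squares in all possible ways gives the equalities below. Each congruence is modulo the preceding lines.
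\begin{align*}
\theta_2&=m_{11}&&\equiv b_2,\\
\theta_4&=m_{1^4}+m_2&&\equiv b_4+x^2,\\
\theta_6&=m_{1^6}+m_{211}&&\equiv b_6+xy,\\
\theta_8&=m_{22}+m_{21^4}&&\equiv xz,\\
\theta_{12}&=m_{222}+m_{3111}+m_{221^4}&&\equiv y^2+x^4,\\
\theta_{14}&=m_{22211}+m_{31^5}+m_{321}&&\equiv yz+x^3y,\\
\theta_{20}&=m_{2^5}+m_{322111}+m_{42}+m_{3111}+m_{41^4}+m_{3311}&&\equiv z^2+x^6.
\end{align*}
The congruences follow from $m_{2\lambda}=m_\lambda^2$ (all parts doubled), $m_{\lambda+(1^6)}=b_6m_\lambda$, and these identities modulo two:
\begin{gather*}
m_{21}=xb_2+y,\quad m_3=x^3+m_{21},\quad m_{211}=xy,\quad m_{21^4}=xz,\quad m_{22211}=yz,\\
m_{3111}=m_2b_4+m_{21^4},\quad m_{321}=m_{21}y+m_{3111},\quad m_{41^4}=m_3z+m_{31^5},\\
m_{32111}=m_{21}z+m_{31^5},\quad m_{3311}=m_{22}b_4+m_{32111}+m_{221^4}.
\end{gather*}
By Lemma \ref{lem:shell}, the ideal for $E_8$ is generated by $\fa_8$ and $\theta_{30}$.

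For $E_7$, the lattice $\Lambda\cap V$ is the union of the root lattice of $D_6$ and the coset of one half-spin weight $\omega_+$. The dominant weights of norm at most $\frac{15}2$ in this coset are $\omega_+$, $\omega_-+\omega_1$, $\omega_++\omega_2$, $\omega_++2\omega_1$ and $\omega_-+\omega_3$, of norms $\frac32,\frac72,\frac{11}2,\frac{15}2,\frac{15}2$. Comparing highest weights gives $\theta_{3/2}=\delta_+$, then $\theta_{7/2}\equiv x\delta_-$ modulo $\delta_+$, and $\theta_{15/2}\equiv y\delta_-$ modulo $(\delta_+,x\delta_-)$. The elements $\theta_2,\theta_4,\theta_6,\theta_{12}$ are as above, where $xz$ is now a multiple of $\delta_+$. This gives $\fa_7$.
\end{proof}

\begin{lemma}\label{lem:uniform}
For each $H=SL_2^a\times G_m\subset G_6$ in type $D$, with $m$ even, the images of $\fa_7$ and $\fa_8$ under the substitution of Lemma \ref{lem:restriction} generate uniform ideals.
\end{lemma}
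\begin{proof}
\textbf{Case $(a,m)=(0,6)$.} There are seven generators in six variables. The quotient by $\fa_7$ is $\Z[x,y]/(y^2-x^4,x^2y,xy^2)\oplus\Z\delta_-$, with basis $1,x,\dots,x^4,y,xy,\delta_-$. For $\fa_8$, note that $\BB_6$ is free of rank four over $\Z[b_1,\dots,b_6]$. The ring $\Z[x,y,z]/(xz,y^2-x^4,z^2-x^6)$ has basis $\{1,x,\dots,x^6,z\}\cdot\{1,y\}$. In it, the ideal generated by $y(z-x^3)$ is spanned by this element and $x^4y,x^5y,x^6y$. Hence $\BB_6/\fa_8$ is free of rank $4\cdot12$.

\textbf{Case $(1,4)$.} Use the variables $t,x,b_2,\delta_\pm$ of $H$, and put $\tau=t^2$ and $g=\delta_+\delta_-$. Then $y\mapsto g+\tau x$ and $z\mapsto\tau g$. The first common generator eliminates $b_2$, and the other three define
\[
A:=\Z[t,x,\delta_+,\delta_-]/\big(\delta_+^2+\delta_-^2+x^2-\tau^2,\ xg+\tau^3,\ (g+\tau x)^2-x^4\big).
\]
The ring $A/(t)$ is a complete intersection, so $t$ is a non-zero-divisor on $A$ after base change to any field.

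For $\fa_8$, the generator $xz$ becomes $-\tau^4$. In $A/(\tau^4)$ we have $x^4=g^2+\tau^2x^2$ and $xg=-\tau^3$. These imply that the last two generators, $(g+\tau x)(\tau g-x^3)$ and $\tau^2g^2-x^6$, vanish. We obtain the complete intersection $A/(\tau^4)$.

For $\fa_7$, the last generator is redundant and the quotient is $A/t\mathfrak b$, where $\mathfrak b=(\delta_+,x\delta_-)$. There are six generators in five variables. Over any field, $A/t\mathfrak b$ is an extension of $A/(t)$ by $A/\mathfrak b$. Finally, $A/\mathfrak b=\Z[t,x,\delta_-]/(\delta_-^2+x^2-\tau^2,\tau^3,x\delta_-)$ is a complete intersection.

\textbf{Case $(0,4)$.} Set $t=0$ in the previous case. Both quotients are $A/(t)$, of dimension $24$.

\textbf{Case $m\leq2$.} Let $\sigma_j$ be the elementary symmetric functions of the squares of the $k=a+m$ variables of $H$. For $m=0$ the elements $x,y,z$ map to zero, and for $m=2$ they map to $g,\Pi_1g,\Pi_2g$, where $g=\delta_+\delta_-$. So $b_2$, $b_4+x^2$, $b_6+xy$ and $xz$ map to $\sigma_1,\dots,\sigma_4$. For $m=2$ we have $g^2\equiv\Pi_1^2-\Pi_2$ modulo $(\sigma_1,\sigma_2)$, so $y^2-x^4$ is congruent to $\sigma_4$. The last two generators of $\fa_8$ are then redundant by the case $(1,4)$, and those of $\fa_7$ become multiples of the image of $\delta_+$. Thus $\fa_8$ gives the complete intersection $(\sigma_1,\dots,\sigma_k)$. So does $\fa_7$, except that when the image of $\delta_+$ is nonzero, it divides $\sigma_k$ and replaces it.
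\end{proof}

\begin{proof}[Proof of Proposition \ref{prop:exceptional}]
\textbf{Types $E_7$ and $E_8$.} Combine Lemmas \ref{lem:koszul}, \ref{lem:D6} and \ref{lem:uniform}. For $E_8$, adjoining $\theta_{30}$ gives at most $r(H)+2$ generators and cannot increase the dimension of the quotient, so $N_{\F_2}\leq N_\Q$ still holds.

The labelling of $\delta_\pm$ matters only for the two classes with $(a,m)=(3,0)$ in $E_7$. For each $F$, one has quotient of dimension $48$ and the other of dimension $24$. In Bourbaki's numbering they are given by the nodes $\{3,5,7\}$ and $\{2,5,7\}$. The first is conjugate in $E_7$ to $\{2,3,7\}$, which has $(a,m)=(1,2)$ and dimension $48$. So the two dimensions do not depend on $F$.

\textbf{Type $E_6$.} We have $\fa_F(E_7,D_4)\subset\fa_F(E_6,D_4)$. The first has codimension $24$. By Lemma \ref{lem:bounds}(3), the second has codimension $\chi(Sp(4)/Sp(1)^4)=24$. Hence $\fa_F(E_6,H)=\fa_F(E_7,H)$ for all $H\subset D_4$, and Lemma \ref{lem:koszul} applies.

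\textbf{Type $F_4$.} Let $z_1,z_2,z_3$ and $z_4$ be the standard torus coordinates of $Sp(3)$ and $Sp(1)$. For $H=B_3$, the lattice $\Lambda\cap V$ is $\sqrt2\,\Z^3$. Thus $\theta_2,\theta_4,\theta_6$ are $b_1,b_2,b_3$, and $\theta_{12}$ is a polynomial in these without constant term. The inclusion $\mathrm{Spin}(4,3)\subset\mathrm{Spin}(5,4)$ shows that $\KK_H$ has maximal torus $z_3=z_4$, where $SO(4)$ has weights $z_1\pm z_2$ and $SO(3)$ has weight $2z_3$. For $F\neq\F_2$ the ideal is $(z_3^2,z_1^2+z_2^2,z_1^2z_2^2)$, which is again $(b_1,b_2,b_3)$. So for all $H\subset B_3$ we get the complete intersection $\Pi(s^2)b(s)=1$ of \eqref{eq:classical}.

For $H=C_3$, the lattice consists of the vectors of even norm in $\Z^3$. Setting $v_4=v_5=v_6=0$ in the proof of Lemma \ref{lem:D6} gives $\fa_{\F_2}=(b_2,b_1^2,b_1b_3,b_3^2)$. As $H$ centralizes a long root $SL_2$, a maximal torus of $\KK_H$ is the connected kernel of a long noncompact root, say $z_4=z_1+z_2+z_3$. Its Weyl group permutes $z_1,z_2,z_3$. In terms of their elementary symmetric functions $c_i$, the ideal for $F\neq\F_2$ is $(c_1^2,c_1^2-2c_2,c_2^2-2c_1c_3,c_3^2)$. All these ideals have four generators and codimension three.

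\textbf{Type $G_2$.} The case of trivial $H$ is clear. For $H=SL_2$ we have $\fa_F=(t^2)$ for every $F$. For $\F_2$ this follows from Lemma \ref{lem:shell}. Otherwise, the generators of $B_G$ have degree four. The three-dimensional $\KK_G$-summand of the seven-dimensional representation has weights $0,\pm t$ on $\KK_H$ for either root length, so its Pontryagin class is $t^2$.
\end{proof}

\subsection{The adjoint variety of $E_8$}
We treat the remaining pair directly.

\begin{proposition}\label{prop:adjoint}
Theorem \ref{thm:numerical} holds if $(G,H)$ is of type $(E_8,E_7)$.
\end{proposition}
\begin{proof}
Here $\Pic(X)=\Z$ and $\omega_X=\OO(-29)$. By Poincar\'e duality on $X(\R)$, and by Serre duality for the perfect Euler pairing on $K_0(X)$, it suffices to treat $\LL=\OO$.

The cells of $X(\R)$ are indexed by minimal coset representatives $w$. For a Bruhat cover $w=w's_\gamma$, the incidence number is $\pm2$ if $\gamma$ has even height, and zero otherwise \cite{Koc,LR}. Let $\rho$ be the half sum of the positive roots. Roots are primitive in $\Lambda$, so the height is even exactly when $w\rho\equiv w'\rho$ modulo $2\Lambda$. Thus the complex with differential $\partial/2$ splits according to the class of $w\rho$ in $\Lambda/2\Lambda$.

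A class other than that of $\rho$ pairs evenly with some simple root $\alpha$. For $w$ in this class, $w^{-1}\alpha$ has even height, so it is not simple up to sign. Hence $s_\alpha w$ is again a minimal representative, in the same class. Filtering by the orbits of the minimal parabolic subgroup of $\alpha$, we obtain graded pieces $\Z\xrightarrow{\pm1}\Z$. So this summand is acyclic.

In the class of $\rho$, no cover has the form $w=s_\alpha w'$ with $\alpha$ simple. Label each cell by the image $\gamma$ of the highest root under $w$. Its dimension is $29-\mathrm{ht}\,\gamma$ if $\gamma>0$, and $28-\mathrm{ht}\,\gamma$ if $\gamma<0$; see \cite{Jut}. Therefore the only covers not given by simple reflections join a simple root $\alpha_i$ to $-\alpha_j$, with $i$ and $j$ adjacent. The bipartite graph of these covers is a forest, because the Dynkin diagram is a tree. So all minors of the differential of this summand are $0$ or $\pm1$.

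It follows that all nonzero elementary divisors of $\partial$ equal $2$. This proves (A), and shows that the $\mathrm{Sq}^1$-cohomology of $X(\R)$ has dimension $\beta$.

The codimension filtration on $K_0(X)$ gives a spectral sequence from $\mathrm{CH}^*(X)/2$ to Tate cohomology. Let $f:Z\to X$ be a Bott-Samelson resolution of a Schubert variety of codimension $j$. Grothendieck duality gives $(f_*[\OO_Z])^\vee=(-1)^jf_*[\omega_f]$, so the first differential sends $f_*1$ to $f_*c_1(\omega_f)$. The real cycle class isomorphism $\mathrm{CH}^*(X)/2\cong H^*(X(\R);\F_2)$ takes this to $f_*w_1(\omega_f)=\mathrm{Sq}^1f_*1$. Hence $h\leq\beta$, and Lemma \ref{lem:real} gives (B).
\end{proof}

\subsection{Proof of Theorems \ref{thm:numerical} and \ref{thm:main}}
For simple $G$, Theorem \ref{thm:numerical} follows from Lemma \ref{lem:bounds} and Propositions \ref{prop:classical}, \ref{prop:exceptional} and \ref{prop:adjoint}. In general $(X,\LL)$ is an external product of such pairs. The K\"unneth theorem gives (A) and the multiplicativity of $\beta$. The number $h$ is also multiplicative, since it counts the rank one summands of a $C_2$-lattice. This proves Theorem \ref{thm:numerical}, and Proposition \ref{prop:criterion} gives Theorem \ref{thm:main}.\qed

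\section{Flag bundles}

\subsection{Proof of Theorem \ref{thm:bundle}}
Write $T=\mathbb G_m^l$. Let $Y_k:=(\mathbb P^{2k})^l$ carry its standard $T$-torsor, and let $X_k\to Y_k$ be the associated bundle with fibre $X$. The $Y_k$ form an increasing sequence with base point $Y_0$. We work over $A=\Zh$ or $\R$.

By \cite{Wal}, if a character $\psi$ is a square, then $\WW(Y_k,\psi)\simeq\WW(A)$ by restriction to $Y_0$. Otherwise every class is pushed forward from a subscheme on which one factor is a fixed point, and this subscheme may be chosen to miss $Y_{k-1}$. So $\lim_k\WW(Y_k,\psi)=0$. The Bruhat strata of $X_k$ are vector bundles over $Y_k$. On each stratum, exactly one $\psi$ modulo squares makes the twist arising from d\'evissage a square. Induction over the strata shows that restriction to the fibre is an equivalence
\begin{equation}\label{eq:isotypic}
\bigoplus_{\psi\text{ modulo squares}}\ \lim_k\WW(X_k,\LL\otimes\psi^{-1})\xrightarrow{\simeq}\WW(X_A,\LL).
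\end{equation}

The surjection $\W^*(X_{\Zh},\LL)\to\W^*(X_\R,\LL)$ respects this decomposition. So in the proof of Proposition \ref{prop:criterion} we may choose each $\xi_j$ to extend to $\GW_0^{[i_j]}(X_k,\LL\otimes\psi_j^{-1})$ for all $k$, for some $\psi_j$. The Schubert varieties are $T$-stable, so $K_0(X_k)\to K_0(X)$ is onto. Hence the $\kappa_l$ and the hyperbolic corrections extend as well.

For $A=\R$, (R5) identifies the $\psi$-summand of \eqref{eq:isotypic} rationally with the $\psi$-eigenspace of $\{\pm1\}^l\subset T(\R)$ in $H^*(X(\R);\Q(\LL))$. The elements $\alpha^\vee(-1)$ lie in the identity component of $G(\R)$ and act trivially. Thus each $\psi_j$ is even on all coroots.

The extended classes define the desired map for every $Y_k$-scheme $S$. The scheme $Y_k$ is covered by affine spaces containing $Y_0$, on which the torsor is trivial. Over each of them our classes are pulled back from $X_{\Zh}$, by homotopy invariance. So the map is locally that of Theorem \ref{thm:main}, and it is an equivalence by Zariski descent.

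Finally, let $E$ be any $B$-torsor over a regular $S$. By the Jouanolou-Thomason device and homotopy invariance, we may assume that $S$ is affine. Then $E$ reduces to $T$. Since line bundles on $S$ are globally generated, $E$ is pulled back from some $Y_k$.\qed

\begin{example}\label{ex:A}
Let $X$ parametrize flags in $\OO^n$ with successive quotients $\mathcal E_i$ of ranks $d_i$, and let $\LL=\bigotimes_{i\in J}\det\mathcal E_i$. Modulo squares, $J$ may be replaced by its complement. Put $a_i=\lfloor d_i/2\rfloor$, $a=\sum a_i$, $d_J=\sum_{i\in J}d_i$ and $[j]=(1-q^{4j})/(1-q^4)$.

Over $\Q$, the ring $B_H/\fa_\Q$ is generated by the Pontryagin and Euler classes of the $\mathcal E_i$, subject to $\prod p(\mathcal E_i)=1$ and $\prod e(\mathcal E_i)=0$; compare \cite{He,HMW}. The class $\prod_{i\in J}e(\mathcal E_i)$ has twist $\LL$, and the generators of $B_G$ that restrict to zero give an exterior factor. If all $d_i$ are even, this yields
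\[
\sum\beta_iq^i=\frac{[a-1]!}{\prod[a_i]!}\Big(q^{d_J}\big[a-\tfrac{d_J}2\big]+q^{n-d_J}\big[\tfrac{d_J}2\big]\Big).
\]
Otherwise $\beta=0$, unless $J$ can be chosen to index only even $d_i$. In that case
\[
\sum\beta_iq^i=q^{d_J}\frac{[a]!}{\prod[a_i]!}\,(1+q^{n-1})^{\varepsilon}\prod_{a<j<n/2}(1+q^{4j-1}),
\]
where $\varepsilon=1$ for $n$ even and $\varepsilon=0$ for $n$ odd. For a Grassmannian, the two twists together have $2\binom a{a_1}$ Hermitian summands and $\binom n{d_1}-\binom a{a_1}$ copies of $K(S)$. These are the numbers of even and of buffalo-check Young diagrams in \cite{HX23}.
\end{example}

\begin{example}
Let $(G,H)$ be of type $(E_8,D_7)$, so that $X$ has $2160$ cells. This is one of the cases left open in \cite{HZ}. Lemmas \ref{lem:koszul} and \ref{lem:uniform} give $N_\Q(E_8,D_6)=4\cdot48$, and $B_{D_6}$ has rank four over $B_{D_7}$. So $N_\Q(E_8,D_7)=48$. Since $\omega_X=\OO(-23)$, duality interchanges the two twists. For each twist there are therefore $24$ Hermitian summands and $1068$ copies of $K(S)$. In particular the Witt ring of $X_\CC$ has dimension $24$, and it is not an exterior algebra.
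\end{example}

\begin{remark}
For the pair $(F_4,C_3)$ we found $N_\Q=6$. The untwisted Witt ring over $\CC$ has dimension two by \cite{HZ}, so the twisted Witt group has dimension four. This disagrees with Structure Theorem 1.1 of the arXiv version of \cite{Zib}, which asserts that a nonzero twisted Witt group is free of rank one over the untwisted ring. That assertion already fails for the Grassmannian of planes in $\CC^4$, where twisted classes have even rank and so annihilate the class of a point. It plays no part in (R4), the only result of \cite{Zib} that we use.
\end{remark}

\appendix

\section{A section of the signature map}

The following lemma was used in Section \ref{sec:criterion} to lift Witt classes from $\R$ to $\Zh$.

\begin{lemma}\label{lem:section}
The map $\WW(\Zh)\to\WW(\R)$ has a $\WW(\Z)$-linear section.
\end{lemma}
\begin{proof}
The homotopy groups in degrees $0,1,2,3$ modulo four are
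\[
\begin{array}{c|c|c|c}
\WW(\Z)&\WW(\Zh)&\WW(\F_2)&\WW(\R)\\\hline
\Z,\ \Z/2,\ 0,\ 0&\Z\oplus\Z/2,\ 0,\ 0,\ 0&\Z/2,\ 0,\ \Z/2,\ 0&\Z,\ 0,\ 0,\ 0
\end{array}
\]
and localization and d\'evissage give a cofibre sequence of $\WW(\Z)$-modules $\WW(\Z)\to\WW(\Zh)\to\WW(\F_2)$; see \cite{CDH3}. Let $\mathbf I$ and $\mathbf J$ be the fibres of the maps from $\WW(\Z)$ and $\WW(\Zh)$ to $\WW(\R)$. Their nonzero homotopy groups are copies of $\Z/2$, in degrees $1$ and $0$ modulo four respectively. In the cofibre sequence
\[
\mathbf J\to\WW(\F_2)\to\mathbf I[1],
\]
the first map is thus an isomorphism in degrees $0$ modulo four, and the second in degrees $2$ modulo four.

Since $-1=1$ in $\F_2$, there is a $\WW(\Z)$-linear equivalence $\WW(\F_2)[2]\simeq\WW(\F_2)$. The composite
\[
\mathbf J[2]\to\WW(\F_2)[2]\simeq\WW(\F_2)\to\mathbf I[1]
\]
is an isomorphism on homotopy groups. So the cofibre sequence splits, and $\mathbf I\to\mathbf J$ is null. Hence $\WW(\Z)\to\WW(\Zh)$ factors through a $\WW(\Z)$-linear map $\WW(\R)\to\WW(\Zh)$. Its composite with $\WW(\Zh)\to\WW(\R)$ is the identity on homotopy groups, because $\pi_*\WW(\Z)\to\pi_*\WW(\R)$ is onto. This composite is therefore an equivalence, and the lemma follows.
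\end{proof}

\end{document}
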